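# Minimal subshifts of prescribed mean dimension over sofic groups and arbitrary compact alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countably infinite sofic group and $K$ a compact metrizable space of positive dimension. We prove that $K^G$ contains a free, minimal, topologically mixing subshift of full mean dimension. If $K^G$ has finite mean dimension, every smaller nonnegative value is also attained. Each example has the same mean dimension for all sofic approximations. The finiteness hypothesis cannot be removed: for a suitable alphabet the attained values are exactly $[0,3]\cup\{\infty\}$. We also construct an infinite-dimensional alphabet whose full shift has finite mean dimension, answering a question of Tsukamoto.

## 1. Introduction

A *compactum* is a compact metrizable space. Throughout, $K$ is a nonempty compactum and $G$ is a countably infinite group, acting on $K^G$ by $(gx)_h=x_{hg}$. A *subshift* is a nonempty closed invariant subset. An action is *mixing* if, for all nonempty open $U,U'$, the set $gU$ meets $U'$ for all but finitely many $g$.

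For a sofic approximation $\Sigma$ of $G$, let $\operatorname{mdim}_\Sigma$ denote Li's sofic mean dimension [13]. For amenable $G$ it is the usual mean dimension. Jin and Qiao [10] proved that
$$m(K):=\operatorname{mdim}_\Sigma K^G$$
depends only on $K$. It is at most $\dim K$.

### Previous results

Lindenstrauss and Weiss [15] constructed minimal $\mathbb Z$-actions of prescribed mean dimension. Krieger [12] constructed minimal subshifts of nearly full mean dimension over amenable groups. For **amenable** $G$, a minimal subshift of $K^G$ of mean dimension $r$ is known to exist in these cases:

- $K$ is a polyhedron and $0\le r<\dim K$ (Dou [3]).
- $K$ is a polyhedron and $r=\dim K$ (Jin–Qiao [9] for $\mathbb Z$, Yin–Xiao [21] in general). This answered a question in [3].
- $K$ is finite-dimensional and $0\le r<m(K)$ (Wang–Zhao [19]).

Wang and Zhao record the case $r=m(K)$ as open for finite-dimensional $K$.

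### New results

**Theorem A.** *Let $G$ be a countably infinite sofic group and $K$ any compactum with $\dim K>0$. Suppose that*
$$0\le r\le m(K)<\infty\qquad\text{or}\qquad r=m(K)=\infty .$$
*Then there is a free, minimal, mixing subshift $X\subset K^G$ such that $\operatorname{mdim}_\Sigma X=r$ for every sofic approximation $\Sigma$.*

If $\dim K=0$, a fixed point has full mean dimension. So every full shift over every countably infinite sofic group has a minimal subshift of full mean dimension. This settles the problem in [19]. Independence of $\Sigma$ is not automatic, even for mixing subshifts [14].

The second theorem examines the hypothesis $m(K)<\infty$. Put $d(K)=\sup_{\mathbb F}\dim_{\mathbb F}K$, the supremum of the cohomological dimensions over the prime fields.

**Theorem B.** *Let $G$ be a countably infinite sofic group and $\Sigma$ a sofic approximation.*

1. *Every subshift $X\subset K^G$ has $\operatorname{mdim}_\Sigma X\le d(K)$ or $\operatorname{mdim}_\Sigma X=\infty$. Moreover, $m(K)\in\{d(K),\infty\}$.*
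2. *There is a compactum $K$ for which the nonnegative mean dimensions of minimal subshifts of $K^G$ form exactly the set $[0,3]\cup\{\infty\}$.*
3. *There is an infinite-dimensional compactum $K$ with $m(K)\le2$.*

By part 2, the intermediate value statement can fail when $m(K)=\infty$. By part 3, the condition $m(K)<\infty$ is strictly weaker than $\dim K<\infty$. Part 3 also answers negatively Tsukamoto's question [17], repeated in [10], whether $\dim K=\infty$ forces $m(K)=\infty$. When $m(K)=\infty$, we do not determine in general which values in $[0,d(K)]$ occur.

Sections 2 and 3 prove Theorem B(1), which is needed for Theorem A. Sections 4 and 5 prove Theorem A, without tilings. Section 6 constructs the two examples.

## 2. Width and cohomological dimension

Products carry the maximum metric. Let $u$ be a continuous map from a compactum $Y$ to a metric space. Define $W_\varepsilon(u)$ as the least dimension of a compactum $T$ admitting a continuous surjection $p:Y\to T$ such that
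$$p(y)=p(y')\ \Longrightarrow\ \operatorname{dist}(u(y),u(y'))<\varepsilon .$$
It is $-\infty$ if $Y=\emptyset$. Write $W_\varepsilon(Y)=W_\varepsilon(\mathrm{id}_Y)$. By [10, Theorem 3.1],
$$m(K)=\sup_{\varepsilon>0}m_\varepsilon(K),\qquad\text{where } m_\varepsilon(K)=\lim_n W_\varepsilon(K^n)/n .$$

We use two standard facts.

**(W1)** If $p$ is as above and $u$ takes values in a convex subset $C$ of a normed space, there is a continuous $w:T\to C$ with $\|wp-u\|<\varepsilon$. (Use a partition of unity on $T$.)

**(W2)** Let $w$ map a compactum of dimension at most $k$ to a finite CW complex $E$. Then $w$ is homotopic to a map $w'$ into the skeleton $E^{(k)}$ such that $w'(t)$ lies in every subcomplex containing $w(t)$. (Push the map off the cells of dimension greater than $k$, from the top down.)

Embed $K$ in $Q=\prod_{i\ge1}[0,2^{-i}]\subset\ell^\infty$. Let $\mathrm{pr}_N:Q\to Q_N\subset\mathbb R^N\subset\ell^\infty$ replace all coordinates after the $N$th by zero. It moves points by less than $2^{-N}$. Write $A^\gamma$ for the closed $\gamma$-neighbourhood of $A$ in $Q$.

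The cohomological dimension $\dim_RK$ is the supremum of the $k$ such that $\check H^k(K,A;R)\ne0$ for some closed $A$. We use the following classical facts [4].

- $\dim_R$ is monotone on closed subsets and satisfies the countable closed sum theorem.
- $\dim_{\mathbb Z}K\le k$ if and only if every map from a closed subset of $K$ to the Eilenberg–Mac Lane space $K(\mathbb Z,k)$ extends over $K$.
- $\dim_RK\le\dim_{\mathbb Z}K$, and $\dim_{\mathbb Z}K=\dim K$ if $\dim K<\infty$.
- For a field $\mathbb F$, $\dim_{\mathbb F}$ is additive on products, and $\dim_{\mathbb F}K\geq1$ if $\dim K>0$.

We also have
$$\dim_{\mathbb Z}K\le d(K)+1. \tag{1}$$
Indeed, for $k\ge d(K)+2$ the group $\check H^k(K,A;\mathbb Z)$ is rationally trivial, and it is torsion-free by the Bockstein sequences.

The first lemma is a form of Tsukamoto's Künneth argument [17].

**Lemma 2.1.** *Let $\mathbb F$ be a field and $\mathcal L$ a finite family of compacta in $Q$, each with $\dim_{\mathbb F}\ge k$. There is $\varepsilon>0$ such that $W_\varepsilon(L_1\times\dots\times L_n)\ge kn$ for all $n$ and all $L_1,\dots,L_n\in\mathcal L$. In particular, $m(K)\ge d(K)$.*

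*Proof.* For each $L\in\mathcal L$ choose a nonzero class $\alpha_L\in\check H^*(L,A_L;\mathbb F)$ of degree at least $k$. By continuity of Čech cohomology, there is $\varepsilon>0$ such that every $\alpha_L$ extends to $(L^\varepsilon,A_L^\varepsilon)$.

Let $(Y,A)$ be the product of the pairs $(L_j,A_{L_j})$. Let $p:Y\to T$ realize $W_\varepsilon(Y)$, and take $w$ from (W1). The straight-line homotopy joins $wp$ to the inclusion through maps of pairs $(Y,A)\to\prod_j(L_j^\varepsilon,A_{L_j}^\varepsilon)$. Thus $\alpha_{L_1}\times\dots\times\alpha_{L_n}$ is pulled back from $(T,p(A))$. This class is nonzero by the Künneth formula, so $\dim T\ge kn$. ∎

The next lemma is essentially due to Edwards and Walsh [18].

**Lemma 2.2.** *Suppose $\dim_{\mathbb Z}K\le c$, where $c\ge2$ is an integer. For every $k\ge c$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Every map $u$ from a compactum of dimension at most $k$ to $K^\gamma$ is $\varepsilon$-close to a map whose image lies in a finite union of affine simplices in $Q$ of dimension at most $c$.*

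*Proof.* Let $P$ be a triangulation of $Q_N$, with both $2^{-N}$ and the mesh less than $\varepsilon/4$. For $k=c$, apply (W2) to $\mathrm{pr}_Nu$.

To pass from $k$ to $k+1$, it suffices to prove the assertion, for every $\varepsilon$, with domains of dimension at most $k+1$ and simplices of dimension at most $k$. The induction hypothesis can then be applied to the inclusion of the new image.

Build a CW complex $E=\bigcup_\tau E_\tau$, indexed by the simplices of $P$. If $\dim\tau\le k$, let $E_\tau=\tau$. Otherwise obtain $E_\tau$ from $\bigcup_{\tau'\subsetneq\tau}E_{\tau'}$ by attaching cells of dimension at least $k+2$ to kill all homotopy groups above degree $k$. The $(k+1)$-skeleton of $E_\tau$ is $\tau^{(k)}$, so $E_\tau$ is a $K(\mathbb Z^l,k)$ for some finite $l\geq0$. By convexity, the inclusion of $P^{(k)}$ extends to a map $\omega:E\to P$ with $\omega(E_\tau)\subset\tau$.

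Since $\dim_{\mathbb Z}K\le k$, induction over the simplices gives $a:K\to E$ with $a(K\cap\mathrm{pr}_N^{-1}\tau)\subset E_\tau$. Its image lies in a finite subcomplex. For small $\gamma$ it therefore extends to a map from $K^\gamma$ to that subcomplex, with $\|\omega a-\mathrm{id}\|<\varepsilon/2$.

Apply (W2) to $au$ to obtain a map $u'$ into $E^{(k+1)}=P^{(k)}$. The points $u'(t)$ and $\omega au(t)$ lie in a common simplex. Hence $\|u'-u\|<\varepsilon$. ∎

**Proposition 2.3.** *Suppose $d=d(K)<\infty$. For all $\varepsilon,\eta>0$ there are $\varepsilon'>0$ and $C<\infty$ such that, for every $n$ and every map $u:Y\to K^n$ from a compactum,*
$$W_\varepsilon(u)\le(d+\eta)n+\eta W_{\varepsilon'}(u)+C .$$

*Proof.* Assume $Y\neq\emptyset$. Let $c\ge\max(2,\dim_{\mathbb Z}K)$ be an integer. We first find $\varepsilon'$, independent of $n$ and $u$, such that
$$W_{6\varepsilon}(u)\le cn+\eta W_{\varepsilon'}(u). \tag{2}$$

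Choose $N$ with $2^{-N}<\varepsilon$, then $k\ge c$ with $N/k\le\eta$, and then $\gamma\le\varepsilon$ from Lemma 2.2. Put $\varepsilon'=\gamma/3$. Take a cubical subdivision of some $Q_{N'}$, with $2^{-N'}$ and the mesh less than $\varepsilon'$. Let $P$ be the subcomplex of cells contained in $K^\gamma$.

Apply Lemma 2.2 to the inclusion of $P^{(k)}$, compose with $\mathrm{pr}_N$, and extend by Tietze's theorem. This gives $b:P\to\mathbb R^N$ with $\|b-\mathrm{pr}_N\|\le\varepsilon$, such that $b(P^{(k)})$ lies in finitely many affine subspaces of dimension at most $c$.

Let $p:Y\to T$ realize $D=W_{\varepsilon'}(u)$. Apply (W1), then $\mathrm{pr}_{N'}$ in each coordinate, and then (W2). We obtain $w:T\to(P^n)^{(D)}$ with $\|wp-u\|<\gamma$.

A cell of $(P^n)^{(D)}$ has at most $D/k$ factors of dimension greater than $k$. So the image of $b^{\times n}wp$ has dimension at most $cn+ND/k$. Since $\|b^{\times n}wp-u\|<3\varepsilon$, we get (2).

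The statement just proved, quantified over all $\varepsilon$ and $\eta$, does not depend on the metric of the alphabet. Apply it to the alphabet $K^j$, where $2/j\le\eta$. By (1) and additivity we may take $c=jd+2$. Regard $u$ as a map to $(K^j)^{\lceil n/j\rceil}$ by adding constant coordinates. The proposition follows because $c\lceil n/j\rceil\le(d+\eta)n+c$. ∎

## 3. Sofic mean dimension and the gap

A sofic approximation $\Sigma$ is a sequence of maps $\sigma^i:G\to\operatorname{Sym}(V_i)$, with $V_i$ finite and $|V_i|\to\infty$. We omit the superscript. For fixed $g,h$, one requires that $\sigma_g\sigma_hv=\sigma_{gh}v$, and that $\sigma_gv\ne\sigma_hv$ if $g\ne h$, for all but $o(|V_i|)$ points $v$. We may assume $\sigma_e=\mathrm{id}$.

Let $G$ act on a compact metric space $(X,\theta)$. For finite $F\subset G$ and $\delta>0$, let $\operatorname{Map}_i(X,F,\delta)$ be the compact set of $\varphi\in X^{V_i}$ such that
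$$\max_{g\in F}\theta(\varphi(\sigma_gv),g\varphi(v))\le\delta$$
for at least $(1-\delta)|V_i|$ points $v$. Then
$$\operatorname{mdim}_\Sigma X=\sup_\varepsilon\inf_{F,\delta}\limsup_i\frac{W_\varepsilon(\operatorname{Map}_i(X,F,\delta))}{|V_i|}.$$
This is equivalent to the definition in [10, 13], which uses a mean-square condition: the two families of sets are mutually cofinal.

A *model of $X$ along $\Sigma$* is a sequence $\varphi_i\in X^{V_i}$, defined for infinitely many $i$, that eventually lies in $\operatorname{Map}_i(X,F,\delta)$ for each $(F,\delta)$. Every weak* limit of its empirical measures $|V_i|^{-1}\sum_v\delta_{\varphi_i(v)}$ is invariant.

For a subshift $X\subset K^G$, define $u_i:X^{V_i}\to K^{V_i}$ by $u_i(\varphi)=(\varphi(v)_e)_v$.

**Lemma 3.1.** *For every subshift $X$,*
$$\operatorname{mdim}_\Sigma X=\sup_\varepsilon\inf_{F,\delta}\limsup_i\frac{W_\varepsilon\big(u_i|_{\operatorname{Map}_i(X,F,\delta)}\big)}{|V_i|}.$$

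*Proof.* Use $\theta(x,y)=\max_gc_g\|x_g-y_g\|$, where $0<c_g\le c_e=1$ and $c_g\to0$. The inequality $\ge$ is then immediate.

Fix $0<\varepsilon<1$. Put $F_0=\{g:c_g\ge\varepsilon\}$, and choose a continuous $\psi:X\to\mathbb R^q$ with fibres of diameter less than $\varepsilon$. Let $F\supset F_0$ and $\delta\le\varepsilon$. On $Y=\operatorname{Map}_i(X,F,\delta)$ define
$$\chi_v(\varphi)=\Big(\max_{g\in F_0}\|\varphi(v)_g-\varphi(\sigma_gv)_e\|-\varepsilon\Big)_+ .$$
For each $\varphi$, at most $\delta|V_i|$ of these numbers are nonzero. Let $p$ realize $W_\varepsilon(u_i|_Y)$. The map
$$\varphi\mapsto\Big(p(\varphi),\ \big(\chi_v(\varphi),\,\chi_v(\varphi)\psi(\varphi(v))\big)_{v\in V_i}\Big)$$
has image of dimension at most $W_\varepsilon(u_i|_Y)+(q+1)\delta|V_i|$.

If $\varphi$ and $\varphi'$ have the same image, then $\theta(\varphi(v),\varphi'(v))<3\varepsilon$ for every $v$. This follows from the choice of $\psi$ when $\chi_v>0$, and from the choice of $p$ when $\chi_v=0$. Hence
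$$W_{3\varepsilon}(Y)\le W_\varepsilon(u_i|_Y)+(q+1)\delta|V_i|.$$
Since $q$ does not depend on $\delta$, the lemma follows. ∎

**Proof of Theorem B(1).** Suppose $d(K)<\infty$ and $0\le s=\operatorname{mdim}_\Sigma X<\infty$. Proposition 2.3 and Lemma 3.1 give $s\le d(K)+\eta+\eta s$ for every $\eta>0$. Thus $s\le d(K)$. The statement about $m(K)$ follows by taking $X=K^G$ and using Lemma 2.1. ∎

## 4. A base system

The following proposition is close to the minimal model theorems of Weiss [20] and Elek [7]. We prove the form we need. The pasting of a universal pattern follows the approach of [8], and the last step is Bowen's random labelling argument [2].

**Proposition 4.1.** *The group $G$ has a free, minimal, mixing action on a Cantor set $Z$ that has an invariant probability measure and has a model along every sofic approximation.*

*Proof.* Fix a proper right-invariant metric on $G$, with closed balls $B_t$ about $e$. A set is *$R$-separated* if its distinct points are more than $R$ apart. Call a subshift $Y$ over a finite alphabet *$s$-good* if:

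- (a) a configuration lies in $Y$ whenever it agrees on each ball of radius $s$ with some point of $Y$;
- (b) for all $y,y'\in Y$ and $E\subset G$, some point of $Y$ equals $y'$ on $E$ and $y$ off $B_sE$.

*Good* means $s$-good for some $s$. Products of two good subshifts are good. For $g\ne e$, greedy colouring shows that
$$C_g=\{c\in\{1,2,3\}^G:c_{gh}\ne c_h\text{ for all }h\}$$
is good. No point of $C_g$ is fixed by $g$.

Let $\Omega$ be the free part of $\{0,1\}^G$. It has full uniform Bernoulli measure $\nu$. A Borel graph of degree at most $\Delta<\infty$ has a Borel proper $(\Delta+1)$-colouring and a Borel maximal independent set [11]. Hence there are equivariant Borel maps $\Omega\to C_g$. For each $R$ there is also an equivariant Borel choice of a maximal $R$-separated set $M(\omega)\subset G$. By invariance, $\nu\{e\in M(\omega)\}\le1/|B_{R/2}|$.

Enumerate $G\setminus\{e\}=\{g_1,g_2,\dots\}$. Starting from a one-point subshift $Y_0$, we construct good subshifts $Y_n$ and equivariant Borel maps $\phi_n:\Omega\to Y_n$.

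*The inductive step.* The product $Y=Y_{n-1}\times C_{g_n}$ is $s$-good for some $s$. Pairing $\phi_{n-1}$ with a colouring gives $\phi:\Omega\to Y$. By (b), there are $y^*\in Y$ and $a$ such that $y^*|_{B_a}$ contains a translate of every $B_n$-pattern of $Y$. Choose
$$R>2a+4s\qquad\text{with}\qquad |B_{a+s}|\le2^{-n}|B_{R/2}| .$$

For $y\in Y$ and an $R$-separated set $M$, define $y*M$ as follows. For each $g\in M$, replace $(gy)|_{B_{a+s}}$ by the first pattern, in a fixed order, that extends $y^*|_{B_a}$ and keeps $gy$ in $Y$. Such a pattern exists by (b). No ball of radius $s$ meets two of the altered regions, so $y*M\in Y$ by (a).

Identifying sets with their indicator functions, put
$$Y_n=\{(y,M):y\in Y,\ M\text{ maximal $R$-separated},\ (gy)|_{B_a}=y^*|_{B_a}\text{ for all }g\in M\},$$
and let $\phi_n(\omega)=(\phi(\omega)*M(\omega),M(\omega))$.

We claim that $Y_n$ is $7R$-good. Condition (a) is clear. For (b), take $(y,M),(y',M')\in Y_n$ and $E\subset G$, and write $E_t=B_tE$. Choose $y''\in Y$ equal to $y'$ on $E_{3R}$ and to $y$ off $E_{4R}$. The set
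$$M_0=(M'\cap E_{2R})\cup(M\setminus E_{5R})$$
is $R$-separated, and $y''$ has the required pattern at each of its points. Extend $M_0$ to a maximal $R$-separated set $M''$. By maximality of $M$ and $M'$, the new points lie in $E_{6R}\setminus E_R$. Thus $(y''*(M''\setminus M_0),M'')$ lies in $Y_n$, equals $(y',M')$ on $E$, and equals $(y,M)$ off $E_{7R}$.

*The limit.* Let $Z=\varprojlim Y_n$ under the coordinate projections, which need not be onto. The projection of $\phi_n(\omega)$ differs from $\phi_{n-1}(\omega)$ at a given site with probability at most $2^{-n}$. By Borel–Cantelli, the projections of $\phi_n(\omega)$ to each fixed $Y_k$ converge almost surely. They define an equivariant measurable map $\phi_\infty$ from a conull set to $Z$. In particular, $Z\ne\emptyset$.

The action on $Z$ is free, because $Z$ maps equivariantly to each $C_{g_n}$. It is minimal, because the $Y_{n-1}$-coordinate of every point contains every $B_n$-pattern of $Y_{n-1}$. So $Z$ is a Cantor set. The measure $(\phi_\infty)_*\nu$ is invariant and mixing, and it has full support by minimality. Hence $Z$ is mixing.

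*Models.* Fix $\Sigma$, $F$ and $\delta$. Approximate $\phi_\infty$ in measure by a map $\phi':\{0,1\}^G\to Z$ depending on finitely many coordinates, so closely that
$$\max_{g\in F}\theta(\phi'(g\omega),g\phi'(\omega))\le\delta$$
with probability greater than $1-\delta/2$. Choose independent fair bits $(b_v)_{v\in V_i}$ and set $\zeta(v)=\phi'((b_{\sigma_hv})_{h\in G})$.

For all but $o(|V_i|)$ points $v$, the tuple $(\zeta(\sigma_gv))_{g\in F\cup\{e\}}$ has the same law as $(\phi'(g\omega))_{g\in F\cup\{e\}}$. Taking expectations shows that $\operatorname{Map}_i(Z,F,\delta)\ne\emptyset$ for all large $i$. ∎

## 5. The construction

Theorem A follows from Proposition 4.1 and the next result, since extensions of free actions are free.

**Theorem 5.1.** *Let $K$ and $r$ be as in Theorem A. Let $Z$ be any free minimal Cantor $G$-system with an invariant probability measure. There is a minimal subshift $X\subset K^G$ that factors onto $Z$, is mixing if $Z$ is, and has $\operatorname{mdim}_\Sigma X=r$ whenever $Z$ has a model along $\Sigma$.*

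Let $\mathcal M$ be the compact set of invariant probability measures on $Z$. By freeness, each point has clopen neighbourhoods with arbitrarily many disjoint translates. Their measures are therefore arbitrarily small, uniformly over $\mathcal M$. By minimality, $\inf_{\mu\in\mathcal M}\mu(A)>0$ for each nonempty open $A$.

### 5.1. Three lemmas

**Lemma 5.2.** *For each $\rho\in[0,1]$ there are disjoint open sets $O_0,O_1\subset Z$ with $\mu(O_1)=\rho$ and $\mu(O_0)=1-\rho$ for all $\mu\in\mathcal M$.*

*Proof.* We first halve an arbitrary open set $A$. Enumerate the pairs $(B_k,g_k)$ such that $B_k$ and $g_kB_k$ are disjoint clopen subsets of $A$. Define recursively
$$D_k=\bigcup_{j<k}(B_j'\cup g_jB_j'),\qquad B_k'=B_k\setminus(D_k\cup g_k^{-1}D_k).$$
The open sets $\bigcup_kB_k'$ and $\bigcup_kg_kB_k'$ are disjoint and have equal measure for each $\mu\in\mathcal M$. The rest of $A$ meets each orbit at most once, since two remaining points of one orbit would have been matched at some stage. Its translates are pairwise disjoint, so it is null.

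Repeated halving gives disjoint open sets of measures $1/2,1/4,\dots$ for all $\mu\in\mathcal M$. Divide them between $O_1$ and $O_0$ according to a binary expansion of $\rho$. ∎

**Lemma 5.3.** *There is a continuous map $\kappa:Z\to\mathbb N\cup\{\infty\}$, infinite at just one point $z_0$, such that $(\kappa(gz))_{g\in G}$ determines $z$.*

*Proof.* Partition $Z\setminus\{z_0\}$ into nonempty compact open sets $A_1,A_2,\dots$. Choose finite sets $F_n$ with $Z=\bigcup_{g\in F_n}g^{-1}A_n$. Split $A_n$ into finitely many clopen pieces $B$ with $\operatorname{diam}g^{-1}B<1/n$ for all $g\in F_n$. Number all the pieces, and let $\kappa(z)$ be the number of the piece containing $z$.

If $\theta(z,z')>1/n$, choose $g\in F_n$ with $gz\in A_n$. Then $\kappa(gz)\ne\kappa(gz')$. ∎

Suppose $\dim_{\mathbb F}K=d$ with $1\le d<\infty$. Call a nonempty closed set $L\subset K$ *pure* if the closure of each nonempty relatively open subset of $L$ has $\dim_{\mathbb F}=d$. Such closures are again pure. A pure set has no isolated points.

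**Lemma 5.4.** *In this situation, $K$ contains a pure set.*

*Proof.* Let $U$ be the union of the open sets $H\subset K$ with $\dim_{\mathbb F}\overline H<d$. Countably many of them cover $U$, so $L=K\setminus U$ is nonempty by the sum theorem.

Suppose that an open set $H$ contains a point $x\in L$ and that $\dim_{\mathbb F}\overline{H\cap L}<d$. Choose an open $H'\ni x$ with $\overline{H'}\subset H$. Then $\overline{H'}\subset\overline{H\cap L}\cup U$, so the sum theorem gives $\dim_{\mathbb F}\overline{H'}<d$. This contradicts $x\notin U$. Hence $L$ is pure. ∎

### 5.2. Initial data

Let $\mathcal K$ be the space of nonempty closed subsets of $K$, with the Hausdorff metric. We choose a continuous map $\Psi:Z\to\mathcal K$ such that
$$z\ne z'\ \Longrightarrow\ \Psi(gz)\cap\Psi(gz')=\emptyset\ \text{ for some }g\in G. \tag{3}$$
We also choose an open set $O\subset Z$ that is conull for all $\mu\in\mathcal M$, and a locally constant map $\Phi_0:O\to\mathcal K$ with $\Phi_0(z)\subset\Psi(z)$.

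**Case I: $m(K)<\infty$.** By Theorem B(1), $d=m(K)$ equals $\dim_{\mathbb F}K\ge1$ for some field $\mathbb F$. Inside a pure set, choose pairwise disjoint pure sets $L_1,L_2,\dots$ converging to a singleton $L_\infty$ disjoint from all of them. Pick $p_j\in L_j$. The map $\Psi(z)=L_{\kappa(z)}$ satisfies (3).

Apply Lemma 5.2 with $\rho=r/d$, and remove $z_0$ from both sets. Put $O=O_0\cup O_1$ and
$$\Phi_0(z)=L_{\kappa(z)}\quad(z\in O_1),\qquad\Phi_0(z)=\{p_{\kappa(z)}\}\quad(z\in O_0).$$
Set $\eta_n=2^{-n}$.

**Case II: $r=m(K)=\infty$.** Choose distinct $h_1,h_2,h_3\in G$ and a nonempty clopen set $A$ such that the sets $h_j^{-1}A$ are pairwise disjoint. Since $K$ is uncountable, it contains a Cantor set, so there is an embedding $\iota:(\mathbb N\cup\{\infty\})^3\to K$. Put $\Psi=K$ on $A$, and
$$\Psi(z)=\{\iota(\kappa(h_1^{-1}z),\kappa(h_2^{-1}z),\kappa(h_3^{-1}z))\}\qquad(z\notin A).$$
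Given $z\neq z'$, choose $g$ with $\kappa(gz)\ne\kappa(gz')$. For some $j$, neither $h_jgz$ nor $h_jgz'$ lies in $A$. This proves (3).

Put $O=Z\setminus\{h_1z_0,h_2z_0,h_3z_0\}$ and $\Phi_0=\Psi|_O$. Choose $\eta_n>0$ with $\sum_n\eta_n<\inf_{\mu\in\mathcal M}\mu(A)$.

### 5.3. Forcing minimality

We shrink the sets $\Phi_0(z)$ over parts of $Z$ of small measure. As in Jin and Qiao's construction [9], we shrink to small neighbourhoods rather than to points. In Case I, purity ensures that this costs no dimension.

The set $Z^*=\bigcap_ggO$ is invariant and conull, hence dense. Enumerate a countable base $\Gamma_1,\Gamma_2,\dots$ of $Z\times K^G$ consisting of boxes
$$B\times\{x:x_g\in H_g\text{ for all }g\in F\},$$
where $B$ is clopen, $F$ is finite and the $H_g$ are open.

Suppose that a locally constant $\Phi_{n-1}:O\to\mathcal K$ has been defined, and write $\Gamma_n$ in the form above. Call step $n$ *active* if there is $z\in B\cap Z^*$ with $\Phi_{n-1}(gz)\cap H_g\ne\emptyset$ for all $g\in F$. At an inactive step put $\Phi_n=\Phi_{n-1}$.

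At an active step, fix such a $z$ and choose a clopen neighbourhood $U_n\subset B$ of $z$ so small that:

- the sets $gU_n$, $g\in F$, are pairwise disjoint subsets of $O$;
- $\Phi_{n-1}$ is constant on each of them;
- $\mu(FU_n)\le\eta_n$ for all $\mu\in\mathcal M$.

Choose open sets $H_g'$ that meet $\Phi_{n-1}(gz)$ and satisfy $\overline{H'_g}\subset H_g$. Define
$$\Phi_n=\overline{\Phi_{n-1}(gz)\cap H_g'}\quad\text{on }gU_n\quad(g\in F),$$
and $\Phi_n=\Phi_{n-1}$ elsewhere. This map is locally constant. In Case I its values on $O_1$ remain pure.

The sets $\Phi(z)=\bigcap_n\Phi_n(z)$ are nonempty. Define the closed invariant set
$$\widetilde X=\overline{\{(z,x):z\in Z^*,\ x_g\in\Phi(gz)\text{ for all }g\}}\subset Z\times K^G. \tag{4}$$
By continuity of $\Psi$ and local constancy of $\Phi_n$, every $(z,x)\in\widetilde X$ satisfies
$$x_g\in\Psi(gz)\ \text{ for all }g,\qquad x_g\in\Phi_n(gz)\ \text{ for all $n$ whenever }gz\in O. \tag{5}$$
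By (3), the projection $\widetilde X\to K^G$ is injective. We identify $\widetilde X$ with its image, a subshift $X$. The other projection is a factor map $\pi:X\to Z$.

Every nonempty open subset of $\widetilde X$ contains a nonempty set $\Gamma_n\cap\widetilde X$. This box meets the set under the closure sign in (4), so step $n$ was active. By (5), $\pi^{-1}(U_n)\subset\Gamma_n$.

Thus every nonempty open subset of $X$ contains the full preimage of a nonempty open subset of $Z$. It follows that every orbit in $X$ is dense, and that $X$ is mixing if $Z$ is.

### 5.4. The upper bound

Only Case I needs an argument. Fix $\eta>0$. Exhaust $O_0$ by clopen sets. By compactness of $\mathcal M$, one of them, $B$, satisfies $\mu(B)>1-\rho-\eta$ for all $\mu\in\mathcal M$.

For suitable $(F,\delta)$, every $\varphi\in\operatorname{Map}_i(X,F,\delta)$ sends at least $(1-\rho-\eta)|V_i|$ points into $\pi^{-1}B$. Otherwise, letting $F\uparrow G$ and $\delta\to0$, a limit of the empirical measures of the maps $\pi\varphi$ would be an invariant measure contradicting the choice of $B$.

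By (5), the function $x\mapsto x_e$ is locally constant on $\pi^{-1}B$. So $\operatorname{Map}_i(X,F,\delta)$ splits into finitely many clopen pieces, on each of which at most $(\rho+\eta)|V_i|$ coordinates of $u_i$ vary. The width on a finite clopen partition is the maximum of the widths on its pieces. Therefore
$$W_\varepsilon\big(u_i|_{\operatorname{Map}_i(X,F,\delta)}\big)\le W_\varepsilon\big(K^{\lceil(\rho+\eta)|V_i|\rceil}\big).$$
Lemma 3.1 gives $\operatorname{mdim}_\Sigma X\le(\rho+\eta)m(K)$. Hence $\operatorname{mdim}_\Sigma X\le r$.

### 5.5. The lower bound

Let $(\zeta_i)$ be a model of $Z$ along $\Sigma$. Pass to a subsequence whose empirical measures $\mu_i$ converge to some $\mu\in\mathcal M$.

Let $Z'$ be the set of $z\in Z^*$ such that, for each $g$, the sequence $\Phi_n(gz)$ is eventually constant. It is invariant, and it is conull by Borel–Cantelli. On $Z'$ the map $\Phi$ is Borel and takes countably many values.

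Since $\Phi$ need not be continuous, we first perturb the model.

**Claim.** *Along a subsequence there are points $z_v\in Z'$, $v\in V_i$, such that:*

- *(a) for each $g$, we have $\Phi(gz_v)=\Phi(z_{\sigma_gv})$ for all but $o(|V_i|)$ points $v$;*
- *(b) for each value $L$ of $\Phi|_{Z'}$, the proportion of $v$ with $\Phi(z_v)=L$ tends to $\mu\{\Phi=L\}$.*

*Proof.* Choose clopen partitions $\mathcal P_i$ of $Z$ whose mesh tends to zero so slowly that $\sum_{P\in\mathcal P_i}|\mu_i(P)-\mu(P)|\to0$. Choose the $z_v$ independently, with $z_v$ distributed according to $\mu$ conditioned on the cell containing $\zeta_i(v)$. Every outcome is still a model of $Z$. The average of the laws of the $z_v$ tends to $\mu$ in total variation. Chebyshev's inequality gives (b) in probability.

For each $\eta>0$ there is a locally constant map $\Phi':Z\to\mathcal K$ that agrees with $\Phi$ outside a set $E$ with $\mu(E)<\eta$. For instance, take some $\Phi_n$ on a large clopen subset of $O$, and a constant elsewhere. Since $(z_v)$ is a model, $\Phi'(gz_v)=\Phi'(z_{\sigma_gv})$ for all but $o(|V_i|)$ points. The expected proportion of $v$ with $gz_v\in E$ or $z_{\sigma_gv}\in E$ is at most $2\eta+o(1)$. This gives (a) in probability.

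There are countably many conditions, so along a subsequence they all hold almost surely. ∎

For $a\in\prod_{v\in V_i}\Phi(z_v)$, define $\varphi_a(v)\in K^G$ by
$$\varphi_a(v)_h=a_{\sigma_hv}\qquad\text{if }\Phi(hz_v)=\Phi(z_{\sigma_hv}).$$
For the other $h$, let $\varphi_a(v)_h$ be a point of $\Phi(hz_v)$ chosen independently of $a$. By (4), $\varphi_a(v)\in X$. The map $a\mapsto\varphi_a$ is continuous, and $u_i(\varphi_a)=a$.

Fix $g,h\in G$. By (a), for all $v$ outside a set of size $o(|V_i|)$ that does not depend on $a$,
$$\varphi_a(\sigma_gv)_h=a_{\sigma_h\sigma_gv}=a_{\sigma_{hg}v}=(g\varphi_a(v))_h .$$
So for each $(F,\delta)$ and all large $i$ in the subsequence, every $\varphi_a$ lies in $\operatorname{Map}_i(X,F,\delta)$. Consequently
$$W_\varepsilon\big(u_i|_{\operatorname{Map}_i(X,F,\delta)}\big)\ge W_\varepsilon\Big(\prod_{v\in V_i}\Phi(z_v)\Big)\ge0. \tag{6}$$

In Case I, $\Phi$ has pure values on $Z'\cap O_1$, a set of measure $\rho$. Given $\eta>0$, choose finitely many pure values whose level sets have total measure greater than $\rho-\eta$. Take $\varepsilon$ from Lemma 2.1 for this family. Then (b), (6) and Lemma 3.1 give $\operatorname{mdim}_\Sigma X\ge d(\rho-\eta)$. Hence $\operatorname{mdim}_\Sigma X\ge r$.

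In Case II, $t=\mu\{\Phi=K\}\ge\mu(A)-\sum_n\eta_n>0$. Now (b) and (6) give $\operatorname{mdim}_\Sigma X\ge t\,m_\varepsilon(K)$ for every $\varepsilon$. Hence $\operatorname{mdim}_\Sigma X=\infty$.

This proves Theorem 5.1 and Theorem A. ∎

## 6. Two infinite-dimensional alphabets

We use the method of Dranishnikov [5] and Dydak–Walsh [6] in the following form. A map is *essential* if it is not null-homotopic.

**Lemma 6.1.** *Let $\Lambda$ be a connected CW complex with finite homotopy groups, and let $f_0:S^4\to\Lambda$ be essential. Let $\{M_k\}$ be a countable family of connected countable CW complexes such that each based mapping space $\operatorname{map}_*(M_k,\Lambda)$ is weakly contractible. Then there are a compactum $D$ and a map $f:D\to S^4$ such that $f_0f$ is essential and every map from a closed subset of $D$ to any $M_k$ extends over $D$.*

*Proof.* Up to homotopy equivalence, each $M_k$ is a locally finite simplicial complex. Suppose we have a compact polyhedron $P$, an essential map $P\to\Lambda$, and a map $\alpha:A\to M=M_k$ on a closed set $A\subset P$. After a homotopy, $\alpha$ extends to a PL map on a closed polyhedral neighbourhood $N$ of $A$. Put $C=\overline{P\setminus N}$ and
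$$P'=\operatorname{graph}(\alpha|_N)\cup(C\times M)\subset P\times M .$$
The projection $P'\to M$ extends the pullback of $\alpha$ to the preimage of $A$.

By hypothesis, $\operatorname{map}(C,\Lambda)\to\operatorname{map}(C\times M,\Lambda)$ is a weak equivalence. Comparing the homotopy pushouts
$$P=N\cup_{N\cap C}C,\qquad P'=N\cup_{N\cap C}(C\times M)$$
shows that $\operatorname{map}(P,\Lambda)\to\operatorname{map}(P',\Lambda)$ is a weak equivalence too. So $P'\to\Lambda$ is essential.

This map is essential on some finite subcomplex of $P'$. Indeed, on each finite subcomplex there are only finitely many homotopy classes of null-homotopies, because the homotopy groups of $\Lambda$ are finite. If these sets were all nonempty, König's lemma and homotopy extension would give a null-homotopy on $P'$.

Iterating this step gives compact polyhedra $S^4=P_0\leftarrow P_1\leftarrow\cdots$, on all of which the pullback of $f_0$ is essential. For each $P_i$ there are countably many homotopy classes of maps from subcomplexes of its iterated barycentric subdivisions to the $M_k$. Arrange that the pullback of each is treated at some later stage.

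Let $D=\varprojlim P_i$, and let $f$ be the projection to $P_0$. Homotopy classes of maps into a CW complex take inverse limits of compacta to direct limits. Hence $f_0f$ is essential. For the same reason, each map from a closed subset of $D$ to $M_k$ is homotopic to a restriction of the pullback of a treated map. It therefore extends over $D$. ∎

### Proof of Theorem B(2)

Let $h^*$ be complex K-theory with coefficients in $\mathbb Z/3$. It is multiplicative and its coefficient ring is a graded field, so it satisfies the Künneth formula on compacta. Anderson and Hodgkin [1] proved that $\tilde h^*(K(\mathbb Z,3))=0$.

Let $\Lambda$ be the base component of the space representing $h^0$, and let $f_0$ represent a generator $s$ of $\tilde h^0(S^4)=\mathbb Z/3$. Lemma 6.1, applied to $M=K(\mathbb Z,3)$, gives Dranishnikov's example: a compactum $D\subset Q$ with $\dim_{\mathbb Z}D\le3$, and a map $f:D\to S^4$ with $f^*s\ne0$.

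Extend $f$ over a neighbourhood $D^\varepsilon$. Suppose $W_\varepsilon(D^n)<4n$. By (W1), the map $f^{\times n}$ factors up to homotopy through a compactum of dimension less than $4n$. By (W2), it is then homotopic to a map into the $(4n-1)$-skeleton of $(S^4)^n$. The class $s^{\times n}$ vanishes on that skeleton, whereas $(f^*s)^{\times n}\ne0$ by the Künneth formula. This contradiction shows that $m(D)\ge4$.

Put $K=D\sqcup[0,1]^3$. Then $d(K)=3$ and $m(K)\ge4$. By Theorem B(1), $m(K)=\infty$ and no subshift has mean dimension in $(3,\infty)$. Theorem A, applied to $[0,1]^3$ and to $K$, realizes every value in $[0,3]\cup\{\infty\}$. ∎

### Proof of Theorem B(3)

**Step 1: the compactum.** We use McGibbon's theorem [16]: if $M$ is a connected infinite loop space with torsion fundamental group, and $\widehat Y$ is the profinite completion of a finite nilpotent complex, then $\operatorname{map}_*(M,\widehat Y)$ is weakly contractible.

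Let $\Lambda$ be a CW model of the base component of $\Omega^3\widehat{S^3}$. Its homotopy groups $\pi_j\Lambda=\pi_{j+3}S^3$, $j\ge1$, are finite, and $\pi_4\Lambda=\pi_7S^3=\mathbb Z/2$. Apply Lemma 6.1 with
$$M_k=\Omega^\infty\Sigma^\infty S^k\qquad(k\ge2).$$
The resulting compactum $D\subset Q$ has an essential map to $S^4$, so $\dim D\ge4$.

The spaces $M_k$ represent stable cohomotopy $\pi_s^k$, a continuous cohomology theory on compact pairs. We claim that
$$\pi_s^k(A,B)=0\qquad\text{for all }k\ge3\text{ and all closed }B\subset A\subset D. \tag{7}$$

By the extension property, all restriction maps between closed subsets are onto in degree $k-1$. So $\pi_s^k(A,B)$ injects into $\pi_s^k(A)$. Suppose the latter group contains a nonzero class. By continuity and Zorn's lemma, there is a minimal closed set on which the class is nonzero. This set is not a point, so it is a union of two proper closed subsets $A_1,A_2$. By Mayer–Vietoris and surjectivity in degree $k-1$, the map
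$$\pi_s^k(A_1\cup A_2)\to\pi_s^k(A_1)\oplus\pi_s^k(A_2)$$
is injective. This contradicts minimality and proves (7).

**Step 2: adding one factor costs two dimensions.** Fix $\varepsilon>0$. Let $P$ be a cubical subdivision of $Q_N$, $N\ge3$, with $2^{-N}$ and the mesh less than $\varepsilon/4$.

**Claim.** *There is $t_0$ with the following property. For every integer $t\ge t_0$ and every finite cubical complex $T$ with $\dim T\le t$, there is a map*
$$\beta:D\times T\to(P\times T)^{(t+2)}$$
*such that $\beta(x,y)$ lies in every closed cell containing $(\mathrm{pr}_Nx,y)$.*

Write $D=\varprojlim_{j\geq0}R_j$, where the $R_j$ are compact polyhedra with compatible PL maps $\lambda_j:R_j\to P$ that induce $\mathrm{pr}_N$ on $D$. For example, use shrinking polyhedral neighbourhoods of the finite-dimensional projections of $D$. For a cell $\tau$ of $P$, put $(A_{j,\tau},B_{j,\tau})=\lambda_j^{-1}(\tau,\partial\tau)$. The groups
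$$\bigoplus_\tau\bigoplus_{k\ge3}\pi_s^k(A_{j,\tau},B_{j,\tau})$$
are finitely generated, and their direct limit is zero by (7). After passing to a subsequence, every bonding map induces zero on them. Put $t_0=\max_{j\le N}\dim R_j$.

Given $t$ and $T$, let $S_j\subset R_j\times T$ be the preimage of $(P\times T)^{(t+2+j)}$ under $\lambda_j\times\mathrm{id}$. For $0\le j\le N-2$ we construct maps
$$\beta_j:S_j\to(P\times T)^{(t+2)}$$
that send the preimage of each closed cell into that cell. Start with $\beta_0=\lambda_0\times\mathrm{id}$.

Suppose $\beta_j$ is defined, and let $\tau\times\tau'$ be a cell of dimension $t+3+j$. The map $\beta_j$ sends
$$\partial_j=(B_{j,\tau}\times\tau')\cup(A_{j,\tau}\times\partial\tau')$$
into $(\tau\times\tau')^{(t+2)}$, which is homotopy equivalent to a finite wedge of $(t+2)$-spheres. We must extend its pullback to $\partial_{j+1}$ over $A_{j+1,\tau}\times\tau'$, a polyhedron of dimension at most $2t$.

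By the Freudenthal theorem, the natural map $\bigvee S^{t+2}\to\prod M_{t+2}$ is $(2t+3)$-connected. So it suffices to extend the composite into this product. At level $j$, the obstructions to that extension are the coboundaries of its components. They lie in
$$\pi_s^{t+3}(A_{j,\tau}\times\tau',\partial_j)\cong\pi_s^{t+3-\dim\tau'}(A_{j,\tau},B_{j,\tau}).$$
The degree on the right is at least $3$, so the obstructions vanish after pullback to level $j+1$.

The extensions for the different cells fit together with the pullback of $\beta_j$ to give $\beta_{j+1}$. Finally, $S_{N-2}=R_{N-2}\times T$, and the pullback of $\beta_{N-2}$ to $D\times T$ proves the claim.

**Step 3: iteration.** Define maps $q_n:D^n\to(P^n)^{(t_0+2n)}$, starting from the map of one-point spaces $q_0$, by
$$q_{n+1}(x,y)=\beta(x,q_n(y)).$$
Here $\beta$ is given by the claim for $t=t_0+2n$ and $T=(P^n)^{(t)}$.

By induction, the $i$th coordinate of $q_n(x_1,\dots,x_n)$ lies in the smallest cell containing $\mathrm{pr}_Nx_i$. Thus $q_n$ moves points by less than $\varepsilon/2$, and
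$$W_\varepsilon(D^n)\le t_0+2n .$$
Since $\varepsilon$ was arbitrary, $m(D)\le2$.

If $D$ were finite-dimensional, then (1) and Lemma 2.1 would give
$$4\le\dim D=\dim_{\mathbb Z}D\le d(D)+1\le m(D)+1\le3 .$$
So $D$ is infinite-dimensional. ∎
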